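\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rmi}{{\rm i}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\left\langle}
\newcommand{\rra}{\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tot}{{\rm tot}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact correlation functions of partial cross sections\\
in chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correlation function of two partial cross sections is an average of four
S-matrix elements, and outside a few limiting cases it has been known only
approximately. For the Gaussian orthogonal ensemble we calculate the joint
distribution of the S-matrices at two real energies, for any number of channels
and any transmission coefficients. It is governed by the sum of a Wishart matrix
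and an independent matrix with an elementary density. This gives an exact
integral representation of every auto and cross correlation function of elastic,
inelastic and total cross sections. For two channels the joint density is a
threefold integral of elementary functions. We also show that the correlation
hole in total cross sections, measured against a Poissonian spectrum, has a
relative depth which does not depend on the coupling.
\end{abstract}

\section{Introduction}

Ever since Ericson's work on compound nuclei \cite{Eri60}, correlations in
energy have been used to extract dynamical information from fluctuating cross
sections. If the internal dynamics is chaotic and time reversal invariant, it is
modeled by the Gaussian orthogonal ensemble (GOE). The correlation function of
two S-matrix elements is then given by the integral of Verbaarschot,
Weidenm\"uller and Zirnbauer (VWZ) \cite{VWZ85}. This covers total cross
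sections, which are linear in $S$. It does not cover partial cross sections,
which are the quantities usually measured.

Gorin and Seligman \cite{GS02} found that cross correlations of two total or two
elastic cross sections distinguish the GOE from the Poisson orthogonal ensemble
(POE), even for overlapping resonances. The effect was seen in total cross
sections of microwave cavities \cite{Sch03}. For partial cross sections their
theory combines a diagonal approximation with a rescaled Breit-Wigner
approximation, and it breaks down as the transmission coefficients approach one.

Later work has left this gap open. Davis and Boos\'e \cite{DB88} had calculated
averages of three and four elements, with all factors $S$ at one energy and all
factors $S^*$ at the other. Cross sections require $S$ and $S^*$ at both
energies. Dietz {\it et al.} \cite{Die10} point out that such averages are known
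only at zero energy difference and in the Ericson regime, and they approximate
them by the functions of Davis and Boos\'e; see also Ref.~\cite{EDR16}. The
exact distributions of cross sections found since then \cite{Kum17,KG26} refer
to a single energy. Ref.~\cite{FS26} is a recent review.

Here we solve the GOE problem by calculating the complete joint distribution of
$S(E_1)$ and $S(E_2)$. The closest results we know are those of Brouwer, Frahm
and Beenakker \cite{BFB99} for an infinitesimal energy difference, and of Brouwer
and Beenakker \cite{BB97} for two channels and an imaginary one, {\it i.e.} for
absorption. Level correlations under perturbations of finite rank
\cite{AM98,SMS02} are a related subject.

We take two ideas from Ref.~\cite{BFB99}: the unitary invariance of the energy
dependent ensemble, and the conditioning on $S=-1$. The new step is to use this
conditioning twice, once at each energy. What remains is the average of a
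polynomial, of a kind met in Ref.~\cite{BB97}, and it follows from known
identities for zonal polynomials. The outcome is a matrix convolution. A scalar
counterpart, the convolution of an exponential and a Cauchy density, occurs in
recent work on the Sine$_\beta$ process \cite{LQVV26}.

Section~\ref{M} defines the ensembles, and Sec.~\ref{C} reduces all correlation
functions to the distribution of one relative S-matrix. This distribution is
derived in Sec.~\ref{D}, with the main result in
Eqs.~(\ref{Y})--(\ref{main}). In Sec.~\ref{Z} we specialize to two channels, and
in Sec.~\ref{T} we test the result against known limits. Section~\ref{H} returns
to the correlation hole, and Sec.~\ref{S} is a summary.

\section{The scattering ensembles\label{M}}

We use the model of Ref.~\cite{GS02} with $M$ channels, in the center of the
spectrum and in the limit of infinitely many levels. Energies are measured in
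mean level spacings. Then
\begin{equation}
S=\frac{1-\rmi K}{1+\rmi K}\,,\qquad K=\kappa^{1/2}K_0\,\kappa^{1/2}\,,\qquad
K_0(E)=\frac1\pi\lim_{L\to\infty}\sum_{|\eps_j|<L}\frac{v_jv_j^T}{E-\eps_j}\,.
\label{model}
\end{equation}
The $v_j$ are independent standard Gaussian vectors in $\mathbb R^M$. The levels
$\eps_j$ are independent of the $v_j$ and form the stationary GOE or Poisson
sequence. The diagonal matrix $\kappa$ fixes the average S-matrix
$r=(1-\kappa)/(1+\kappa)$ and the transmission coefficients $T=1-r^2$.

Let $S_0$ be the S-matrix for ideal coupling, $\kappa=1$. Eliminating $K_0$ gives
\begin{equation}
S=r+\sqrt T\,S_0\,(1+rS_0)^{-1}\sqrt T\,.
\label{moeb}
\end{equation}
The cross sections $\sigma_{ab}=|\delta_{ab}-S_{ab}|^2$ and
$\sigma^{(a)}_\tot=2(1-{\rm Re}\,S_{aa})$ are thus explicit bounded functions of
$S_0$. A channel with $\kappa_a=0$ decouples, so a system with an odd number of
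channels is a special case of a system with one more. {\em We therefore take $M$
even, without loss of generality.}

In the GOE case we approach Eq.~(\ref{model}) through the circular orthogonal
ensemble, as is customary for chaotic cavities \cite{BBu97,BFB99}. Let $U$ be
taken from COE$(n)$, and let $\Pi$ consist of the first $M$ columns of the
$n\times n$ unit matrix. With $z=\rme^{\rmi\alpha}$ we define
\begin{equation}
K_U(\alpha)=\rmi\,\Pi^T\frac{z+U}{z-U}\,\Pi
=\sum_{j=1}^n\psi_j\psi_j^T\cot\frac{\alpha-\alpha_j}{2}\,,\qquad
\chi_U(\alpha)=|\det(z-U)|\,.
\label{KU}
\end{equation}
Here $\alpha_j$ are the eigenphases of $U$, and $\psi_j$ are the channel
components of its real eigenvectors.

For $n\to\infty$ the joint distribution of $K_U(2\pi E/n)$ at finitely many
energies tends to that of $K_0(E)$. We recall the standard argument
({\it cf.} Ref.~\cite{AW15}). One may write $\psi_j=G^{-1/2}v_j$ with
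$G=\sum_jv_jv_j^T$, and $G/n\to1$. The scaled eigenphases converge locally to the
GOE sequence. For the levels beyond a distance $L$, split
$v_jv_j^T=(v_jv_j^T-1)+1$. The first part has mean zero and variance $O(1/L)$.
The second has mean $O(1/L)$ by symmetry, and variance $O(\ln L/L^2)$ because the
number variance is logarithmic. These bounds are uniform in $n$.

\section{Correlation functions and the relative S-matrix\label{C}}

For two functions $f$ and $g$ of the S-matrix we write
\begin{equation}
C[f,g](\omega)=\la f(S_0(0))\,g(S_0(\omega))\ra-\la f\ra\la g\ra\,,\qquad
\hat C(t)=\int\rmd\omega\;\rme^{2\pi\rmi\omega t}\,C(\omega)\,.
\end{equation}
Since $C[f,g](-\omega)=C[g,f](\omega)$, we may assume $\omega>0$. We set
\begin{equation}
s=\pi\omega\,.
\end{equation}

Divide $U^\dagger$ into blocks $F_{ij}$, where $F_{11}$ acts on the channels, and
let $S_U=(1-\rmi K_U)/(1+\rmi K_U)$. As
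$1+\rmi K_U=2\,\Pi^T(1-zU^\dagger)^{-1}\Pi$, the matrix $1+S_U$ is the Schur
complement of $1-zF_{22}$ in $1-zU^\dagger$. Hence
\begin{equation}
S_U=-zF_{11}-z^2F_{12}\,(1-zF_{22})^{-1}F_{12}^T\,,\qquad
\chi_U=|\det(1-zF_{22})|\;|\det(1+S_U)|\,.
\label{schur}
\end{equation}
For any unitary $M\times M$ matrix $u$ the COE is invariant under
\begin{equation}
F_{11}\to uF_{11}u^T,\qquad F_{12}\to uF_{12}\,,\qquad F_{22}\to F_{22}\,,
\label{inv}
\end{equation}
and this maps $S_U(\alpha)$ to $uS_U(\alpha)u^T$ for all $\alpha$ at once. The
action is transitive on symmetric unitary matrices. It follows that
$S_U(\alpha)$ is distributed according to COE$(M)$. Equivalently, $K_U(\alpha)$
has the matrix Cauchy density
\begin{equation}
\rho(Z)\propto\det(1+Z^2)^{-(M+1)/2}\,.
\label{cauchy}
\end{equation}
It also follows that the whole ensemble is recovered by conditioning on
$S_U(0)=-1$ and then applying an independent Haar distributed $u$. Absorbing a
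sign into $u$, we have in distribution
\begin{equation}
\big(S_U(0),\,S_U(\alpha)\big)=\big(uu^T,\;uWu^T\big)\,,\qquad
W=\frac{Y+\rmi}{Y-\rmi}\,,
\label{pair}
\end{equation}
where $Y$ is $K_U(\alpha)$ in the conditioned ensemble. We call $W$ the relative
S-matrix. Its distribution is all we need.

\section{The distribution of the relative S-matrix\label{D}}

The first three steps are exact at finite $n>4M$. We take $0<\alpha<\pi$ and
abbreviate $\zeta=\tan(\alpha/2)$.

\subsection{Conditioning at the first energy}

We discard the invariant set $\det(1-F_{22})=0$, which has measure zero. On the
remainder the map $U\mapsto S_U(0)$ is smooth and commutes with the transitive
action (\ref{inv}), so it has full rank everywhere. The conditional measure on
each fiber is therefore the COE measure divided by the Jacobian, and
Eq.~(\ref{inv}) carries these measures into each other.

We compute the one at $S_U(0)=-1$ as in Ref.~\cite{BFB99}. The Schur complement
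vanishes exactly when $U$ has an $M$-fold eigenvalue one. Near such matrices write
\[
U=O\,(\rme^{\rmi h}\oplus U')\,O^T ,
\]
with $O$ orthogonal, $U'$ of size $n-M$, and $h$ a small real symmetric
$M\times M$ matrix. The Vandermonde factor of the COE splits into that of $h$,
that of $U'$, and a mixed term. At $h=0$ the measure is therefore proportional to
$\chi_{U'}(0)^M\,\rmd h\,\rmd U'\,\rmd O$, with $\rmd U'$ the measure of
COE$(n-M)$ and $\rmd O$ the Haar measure.

Let $\psi$ be the upper left $M\times M$ block of $O$. Equation~(\ref{KU}) gives
$K_U(0)^{-1}=-\frac12(\psi^T)^{-1}h\,\psi^{-1}+O(h^2)$. Changing variables from
$h$ to $K_U(0)^{-1}$ thus produces the factor $|\det\psi|^{M+1}$. Under the Haar
measure $a=\psi\psi^T$ has the matrix beta density
$\det a^{-1/2}\det(1-a)^{(n-2M-1)/2}$ \cite{Mui82}, which now becomes
\begin{equation}
p_n(a)\propto\det a^{M/2}\,\det(1-a)^{(n-2M-1)/2}\,,\qquad 0<a<1\,.
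\label{pa}
\end{equation}
The rest of the first $M$ rows of $O$ is $(1-a)^{1/2}$ times $M$ orthonormal
rows. These can be rotated into the first $M$ unit vectors, since the weighted
measure of $U'$ is orthogonally invariant. Given $S_U(0)=-1$, we obtain for all
angles
\begin{equation}
K_U(\alpha)=a\cot\frac\alpha2+(1-a)^{1/2}K_{U'}(\alpha)\,(1-a)^{1/2},\qquad
\chi_U(\alpha)=\Big|2\sin\frac\alpha2\Big|^M\chi_{U'}(\alpha)\,.
\label{palm}
\end{equation}
Here $a$ and $U'$ are independent, and $U'$ is drawn from COE$(n-M)$ with the
weight $\chi_{U'}(0)^M$.

\subsection{Conditioning at the second energy}

It remains to find the density of $Z=K_{U'}(\alpha)$, which we write as
$\rho(Z)R^{(n)}(Z)$. Without the weight it would be $\rho(Z)$. Hence $R^{(n)}$ is
proportional to the conditional average of the weight. Rotating all eigenphases
by $-\alpha$, we get
\begin{equation}
R^{(n)}(Z)\propto\big\la\,\chi_V(-\alpha)^M\;\big|\;K_V(0)=Z\,\big\ra\,,
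\qquad V\in{\rm COE}(n-M)\,.
\label{bayes}
\end{equation}
From here on, omitted constants depend on $n$ and $M$ only.

Let $S_Z=(1-\rmi Z)/(1+\rmi Z)$, and let $u$ be a symmetric unitary square root of
$-S_Z$. The ensemble in Eq.~(\ref{bayes}) is the image under Eq.~(\ref{inv}) of
the ensemble conditioned on $S_V(0)=-1$. Denote by $\tilde S$, $\tilde K$ and
$\tilde\chi$ the quantities of the latter at the angle $-\alpha$. The block
$F_{22}$ is the same in both ensembles, so Eq.~(\ref{schur}) yields
\begin{equation}
\frac{\chi_V(-\alpha)}{\tilde\chi}
=\frac{|\det(1-S_Z\tilde S)|}{|\det(1+\tilde S)|}
=\frac{|\det(Z+\tilde K)|}{\det(1+Z^2)^{1/2}}\,.
\end{equation}
The second equality uses
$1-S_Z\tilde S=2\rmi\,(1+\rmi Z)^{-1}(Z+\tilde K)(1+\rmi\tilde K)^{-1}$.

Now Eq.~(\ref{palm}) applies again, this time to $\tilde K$ and $\tilde\chi$:
\begin{align}
R^{(n)}(Z)\propto\frac{\sin^{M^2}(\alpha/2)}{\det(1+Z^2)^{M/2}}\,
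\Big\la&\chi_U(0)^M\chi_U(-\alpha)^M\nonumber\\
&\times\det\!\big[Z-b/\zeta+(1-b)^{1/2}K_U(-\alpha)(1-b)^{1/2}\big]^M\Big\ra .
\label{twice}
\end{align}
The matrix $b$ has the density $p_{n-M}$, and $U$ is an independent, unweighted
member of COE$(n-2M)$. The modulus of the determinant has been dropped because
$M$ is even.

\subsection{The average of the determinants}

We use three known facts on the hypergeometric function ${}_2F_1$ built from the
zonal polynomials $C_\lambda$. Let $\Xi$ be a complex symmetric $m\times m$
matrix, $U\in{\rm COE}(m)$, and $c=(m+1)/2$.

\begin{itemize}
\item The Faraut-Kor\'anyi expansion \cite{FK90} reads
$\det(1-\Xi U^\dagger)^{-\nu}=\sum_\lambda(\nu)_\lambda\,k_\lambda(\Xi,U)$. Its
kernels obey $\la k_\lambda(\Xi,U)\,k_{\lambda'}(U,1)\ra
=\delta_{\lambda\lambda'}C_\lambda(\Xi)/[(c)_\lambda|\lambda|!]$. For $\nu=-M$
the sum is finite, and
\[
\la\det(1-\Xi U^\dagger)^M\det(1-U)^M\ra={}_2F_1(-M,-M;c;\Xi)\,.
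\]
\item By Theorem 7.4.3 of Ref.~\cite{Mui82}, the right hand side equals
\[
\det(1-\Xi)^M\,{}_2F_1\big(-M,c+M;c;-\Xi(1-\Xi)^{-1}\big)\,.
\]
\item Kaneko's integral \cite{Kan93} gives, for an $m\times m$ argument $X$,
\[
{}_2F_1(-M,c+M;c;X)\propto\int_{[0,1]^M}\!\rmd^M\tau
\prod_{k<l}(\tau_k-\tau_l)^4\prod_k\tau_k(1-\tau_k)\det(\tau_k-X)\,.
\]
\end{itemize}
Put $\tau_k=(1-\mu_k)/2$, and let $\la\ldots\ra_\mu$ be the normalized average
with the weight
\begin{equation}
\prod_{k<l}(\mu_k-\mu_l)^4\prod_{k=1}^M(1-\mu_k^2)\,,\qquad -1<\mu_k<1\,.
\label{mu}
\end{equation}
The three facts combine into a duality of the type reviewed in Ref.~\cite{For25}:
\begin{equation}
\la\det(1-U^\dagger)^M\det(\Xi-U)^M\ra\propto
\Big\la\prod_{k=1}^M\det[\tau_k+(1-\tau_k)\Xi]\Big\ra_\mu\,.
\label{dual}
\end{equation}

For a real symmetric $M\times M$ matrix $X$ we choose $z=\rme^{-\rmi\alpha}$ and
$\Xi=z+2\rmi z\,\Pi(X-\rmi)^{-1}\Pi^T$. Then
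\begin{align*}
\det(X-\rmi)\det(\Xi-U)&=\det(z-U)\,\det[X+K_U(-\alpha)]\,,\\
\det(X-\rmi)\det[\tau_k+(1-\tau_k)\Xi]
&=\Big[z^{1/2}\cos\frac\alpha2\;(1-\rmi\zeta\mu_k)\Big]^m\det(X+\rmi\xi_k)\,,
\end{align*}
where $\xi_k=(\mu_k-\rmi\zeta)/(1-\rmi\zeta\mu_k)$. The number
$z^{-m/2}\det(1-U^\dagger)\det(z-U)$ is real, so its $M$th power is
$\chi_U(0)^M\chi_U(-\alpha)^M$. Equation~(\ref{dual}) becomes
\begin{align}
&\big\la\chi_U(0)^M\chi_U(-\alpha)^M\det[X+K_U(-\alpha)]^M\big\ra\nonumber\\
&\qquad\propto\cos^{mM}\!\frac\alpha2\;
\Big\la\prod_k(1-\rmi\zeta\mu_k)^m\det(X+\rmi\xi_k)\Big\ra_\mu\,.
\end{align}
We insert this into Eq.~(\ref{twice}), with $m=n-2M$ and
$X=(1-b)^{-1/2}(Z-b/\zeta)(1-b)^{-1/2}$:
\begin{align}
R^{(n)}(Z)\propto\frac{\cos^{M(n-M)}(\alpha/2)}{\det(1+Z^2)^{M/2}}\,
\Big\la\prod_{k=1}^M&(1-\rmi\zeta\mu_k)^{n-2M}\nonumber\\
&\times\det\!\big[nb-n\zeta Z-\rmi n\zeta\,\xi_k(1-b)\big]\Big\ra_{\mu,b}\,.
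\label{finite}
\end{align}
The missing constant does not depend on $\alpha$. Letting $\alpha\to0$ in the
normalization condition shows that its inverse is
$\la\det(nb)^M\ra\,\la\det(1+Z^2)^{-M/2}\ra_\rho$.

\subsection{The limit of many levels}

Set $\alpha=2\pi\omega/n$ and let $n\to\infty$. Then $n\zeta\to s$ and
$\xi_k\to\mu_k$. The power of the cosine tends to one, and
$(1-\rmi\zeta\mu_k)^{n-2M}\to\rme^{-\rmi s\mu_k}$, uniformly in $\mu_k$. By
Eq.~(\ref{pa}), $na$ and $nb$ converge with all their moments to Wishart matrices
$A$ and $B$ with $2M+1$ degrees of freedom. Both have the density
\begin{equation}
p(A)\propto\det A^{M/2}\,\rme^{-\tr A/2}\,,\qquad A>0\,.
\label{wishart}
\end{equation}
Every minor of $Z$ is bounded by $\det(1+Z^2)^{1/2}$, by the Cauchy-Binet
formula. Hence Eq.~(\ref{finite}) converges uniformly in $Z$, and the limit is
again a normalized density relative to $\rho$.

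Equation~(\ref{palm}) now gives the matrix $Y$ of Eq.~(\ref{pair}):
\begin{equation}
Y=Z+A/s\,.
\label{Y}
\end{equation}
The two terms are independent, and $Z$ has the density $\rho(Z)R_s(Z)$ with
\begin{equation}
R_s(Z)=\frac{1}{{\cal N}\det(1+Z^2)^{M/2}}\,
\Big\la\prod_{k=1}^M\rme^{-\rmi s\mu_k}\det[B-s(Z+\rmi\mu_k)]\Big\ra_{\mu,B}\,.
\label{R}
\end{equation}
The constant is ${\cal N}=\la\det B^M\ra\,\la\det(1+Z^2)^{-M/2}\ra_\rho$. The
average in Eq.~(\ref{R}) involves only Wishart moments and integrals of
polynomials times exponentials over a cube. It is therefore a polynomial in $Z$,
$s^{\pm1}$ and $\rme^{\pm\rmi s}$.

Equations~(\ref{pair}), (\ref{Y}) and (\ref{R}) give the joint distribution of
$S_0(0)$ and $S_0(\omega)$. In particular,
\begin{equation}
C[\sigma_{ab},\sigma_{cd}](\omega)=
\lla R_s(Z)\;\sigma_{ab}(uu^T)\;
\sigma_{cd}\!\left(u\,\frac{Z+A/s+\rmi}{Z+A/s-\rmi}\,u^T\right)\rra
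-\la\sigma_{ab}\ra\la\sigma_{cd}\ra\,.
\label{main}
\end{equation}
The first average runs over three independent $M\times M$ matrices: $u$ is Haar
distributed, $Z$ has the Cauchy density (\ref{cauchy}), and $A$ has the Wishart
density (\ref{wishart}). The last two averages are over COE$(M)$. The
transmission coefficients are arbitrary and enter only through Eq.~(\ref{moeb}).
The same formula holds for any other pair of bounded functions of $S$.

\section{The case of two channels\label{Z}}

This is the case studied numerically in Ref.~\cite{GS02}. We write
\begin{equation}
S_0=\rme^{\rmi\phi}\begin{pmatrix}q_0+\rmi q_1&\rmi q_2\\
\rmi q_2&q_0-\rmi q_1\end{pmatrix},\qquad |\mathbf q|=1\,.
\label{par}
\end{equation}
In the COE, $\phi$ and the real unit vector $\mathbf q$ are independent and
uniform. Equation~(\ref{moeb}) and unitarity give
\begin{equation}
\sigma_{12}=\frac{T_1T_2\,q_2^2}{|\det(1+rS_0)|^2}\,,\qquad
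\sigma_{aa}=\sigma_\tot^{(a)}-\sigma_{12}\,.
\label{sig12}
\end{equation}

Let $\varphi\pm\vartheta$ be the eigenphases of $(Z+\rmi)/(Z-\rmi)$, and let $P_l$
be the Legendre polynomials. The averages in Eq.~(\ref{R}) are carried out in the
Appendix, with the result
\begin{align}
R_s=1+12\int_0^1\rmd x\,\Big[\,&\tfrac25(1-x)^5\cos(2sx)\,P_2(\cos\vartheta)
-(1-x)^4\cos(\varphi-2sx)\cos\vartheta\nonumber\\
&+x(1-x)^3\cos(2\varphi-2sx)\Big]\,.
\label{R2}
\end{align}
We use coordinates $(y_0,y_1,y_2)$ for a real symmetric matrix $y$, with diagonal
elements $y_0\pm y_1$ and off-diagonal element $y_2$. By Eq.~(\ref{Y}), the
density of $W$ relative to the COE is
\begin{equation}
{\cal P}_s(W)=\frac{s^5}{12\pi}\int_{y>0}\rmd^3y\;\det y\;\rme^{-sy_0}
\left[\frac{\det(1+Y^2)}{\det(1+(Y-y)^2)}\right]^{3/2}R_s(Y-y)\,.
\label{P2}
\end{equation}
It depends only on the eigenvalues of $W$, which are those of
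$S_0(\omega)S_0(0)^\dagger$. Read in this way, Eq.~(\ref{P2}) is the joint density
of the two S-matrices relative to two independent COE matrices.

The dependence on energy can be separated from the dependence on coupling. If the
two S-matrices have the coordinates $(\phi,\mathbf q)$ and $(\phi',\mathbf q')$,
the eigenphases $\varphi\pm\vartheta$ of $W$ are given by $\varphi=\phi'-\phi$ and
$\cos\vartheta=\mathbf q\cdot\mathbf q'$. Expand two real functions $f$ and $g$ in
the harmonics $\rme^{\rmi m\phi}Y_{lk}(\mathbf q)$ with $m+l$ even, normalized in
the COE. The addition theorem yields
\begin{equation}
C[f,g](\omega)=\sum_{(m,l)\ne(0,0)}c_{ml}(\omega)\sum_{k=-l}^lf_{mlk}^*\,g_{mlk}\,,
\qquad
c_{ml}=\big\la{\cal P}_s\,\rme^{\rmi m\varphi}P_l(\cos\vartheta)\big\ra_{\rm COE}\,.
\label{harm}
\end{equation}
The $c_{ml}$ do not depend on the coupling. Since $|c_{ml}|\le1$, the series
converges absolutely and uniformly in $\omega$.

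\section{Tests of the result\label{T}}

\subsection{Small energy differences}

For $s\to0$, Eq.~(\ref{Y}) gives $W=1+2\pi\rmi\omega A^{-1}+\ldots$, so the time
delay matrix is $2\pi A^{-1}$. Its inverse has the Laguerre distribution of
Ref.~\cite{BFB99}. This test does not involve $R_s$, but the next two do. They
refer to $M=2$.

\subsection{Imaginary energy differences}

Let $W_Z=(Z+\rmi)/(Z-\rmi)$. For a positive matrix $J$ we have
\[
\rme^{-\rmi\tr J(Z+\rmi)}=\exp[-2\tr JW_Z(1-W_Z)^{-1}]\,,
\]
which is a bounded analytic function of $W_Z$. Only its Taylor terms up to second
order overlap with Eq.~(\ref{R2}). From Eq.~(\ref{par}), its COE averages against
$\rme^{-\rmi\varphi}\cos\vartheta$ and $\rme^{-2\rmi\varphi}$ are $-\frac23\tr J$
and $\frac23\tr J+\frac83\det J$. With $\gamma=-2\rmi s$ and
$\Lambda=W(1-W)^{-1}$ we find
\begin{equation}
\la\rme^{-2\tr J\Lambda}\ra=\det(1+4J/\gamma)^{-5/2}
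\Big[1+4\int_0^1\rmd x\,(1-x)^3(\tr J+4x\det J)\,\rme^{-\gamma x}\Big]\,.
\end{equation}
Continued to real $\gamma>0$, this is the Laplace transform of a density on
$\Lambda>0$ proportional to
\begin{equation}
\rme^{-\gamma\tr\Lambda/2}\int_0^1\rmd x\;x(1-x)\,\rme^{-\gamma x}\det(\Lambda+1-x)\,.
\label{BB}
\end{equation}
The continuation turns the eigenvalues of $1+\Lambda$ into the inverse absorption
probabilities of a cavity with absorption rate $\gamma$. After the
$x$-integration, Eq.~(\ref{BB}) is exactly the distribution which Brouwer and
Beenakker \cite{BB97} obtained for that problem.

\subsection{Large energy differences}

A shift of $Z$ changes $W_Z$ by $\frac\rmi2(1-W_Z)\,\delta Z\,(1-W_Z)$. Smooth
functions of $W$ therefore have bounded derivatives with respect to $Z$, and
their averages may be expanded in $A/s$ by Taylor's theorem. The three
coordinates of $A$ have the means $(5,0,0)$, are uncorrelated, and have variance
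5. Under such averages,
\[
\rho\,{\cal P}_s=\Big[1-\frac5s\,\partial_0+\frac1{s^2}
\Big(15\,\partial_0^2+\frac52\,\partial_1^2+\frac52\,\partial_2^2\Big)\Big]\rho R_s
+O(s^{-3})\,.
\]
Integration by parts in Eq.~(\ref{R2}) gives
\[
R_s=1-\frac6s\sin\varphi\cos\vartheta
+\frac{6P_2-12\cos\varphi\cos\vartheta-3\cos2\varphi}{s^2}+O(s^{-3})\,.
\]
The eigenvalues of $Z$ are $z_j=\cot(\theta_j/2)$ with
$\theta_{1,2}=\varphi\pm\vartheta$. Using
$\partial\theta_j/\partial z_j=\cos\theta_j-1$ and
$\partial\ln\rho/\partial z_j=-\frac32\sin\theta_j$, we obtain
\begin{align}
{\cal P}_s=1&+\frac9s\sin\varphi\cos\vartheta\nonumber\\
&+\frac1{s^2}\Big[18\cos\varphi\cos\vartheta-3\cos2\varphi
+\frac{27-75\cos2\varphi}{2}\,P_2\Big]+O(s^{-3})\,.
\label{tail}
\end{align}
This fixes the tail of every two channel cross section correlation function for
$T_1,T_2>0$. The leading terms are
\begin{equation}
c_{11}\sim\frac{3\rmi}{2s}\,,\qquad c_{02}\sim\frac{27}{10s^2}\,,\qquad
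c_{20}\sim-\frac{3}{2s^2}\,,\qquad c_{22}\sim-\frac{15}{4s^2}\,.
\label{ctail}
\end{equation}
At ideal coupling, $C[S_{12},S_{12}^*]=c_{11}^*/3\sim1/(2\pi\rmi\omega)$. This
corresponds to $\hat C(0^+)=1$, the value derived from the VWZ integral in
Ref.~\cite{GS02}.

\section{Consequences for the correlation hole\label{H}}

\subsection{Total cross sections}

In the GOE one has
$\hat C[\sigma_\tot^{(a)},\sigma_\tot^{(b)}](0^+)=2\delta_{ab}T_aT_b$
\cite{GS02}. For the POE, Gorin and Seligman proposed that the value
$(1+2\delta_{ab})T_aT_b$ is exact at every coupling. For more than one channel
their evidence was numerical. We prove it with the limit $t\to0^+$ understood as
an Abel mean.

Evaluate Eq.~(\ref{model}) at $E=\rmi\eta$ with $\eta>0$. There
$\la K\ra=-\rmi\kappa$, and we put $\delta K=K+\rmi\kappa$. Campbell's formula for
the cumulants of a Poisson sum gives
\begin{equation}
\la\delta K_{aa}\,\delta K_{bb}^*\ra
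=\frac{\kappa_a\kappa_b}{\pi^2}\,\la v_a^2v_b^2\ra\int\frac{\rmd\eps}{\eps^2+\eta^2}
=\frac{\kappa_a\kappa_b\,(1+2\delta_{ab})}{\pi\eta}\,.
\end{equation}
The fourth cumulants are $O(\eta^{-3})$, so $\la\|\delta K\|^4\ra=O(\eta^{-2})$.
In the upper half plane $\|(1+\rmi K)^{-1}\|\le1$, and the resolvent identity gives
\[
S=r-2\rmi\,(1+\kappa)^{-1}\delta K\,(1+\kappa)^{-1}+O(\|\delta K\|^2)
\]
with a nonrandom constant in the remainder. By the Cauchy-Schwarz inequality, the
covariance of $S_{aa}(\rmi\eta)$ and $S_{bb}(\rmi\eta)^*$ is
$(1+2\delta_{ab})T_aT_b/(4\pi\eta)+O(\eta^{-3/2})$.

Since $S$ is stationary, bounded and analytic in the upper half plane, the same
covariance equals
$\int_0^\infty\rmd t\,\rme^{-4\pi\eta t}\hat C[S_{aa},S_{bb}^*](t)$. For $t>0$ the
optical theorem identifies this $\hat C$ with that of the total cross sections
\cite{GS02}. Hence
\begin{equation}
\lim_{\eta\to\infty}4\pi\eta\int_0^\infty\rmd t\;\rme^{-4\pi\eta t}\,
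\hat C[\sigma_\tot^{(a)},\sigma_\tot^{(b)}](t)=(1+2\delta_{ab})\,T_aT_b\,.
\end{equation}
In this sense the relative depth of the hole is $1/3$ for the autocorrelation and
one for the cross correlation, for every $M$ and all nonzero $T_a$, $T_b$.

\subsection{Partial cross sections}

We return to the GOE and take $M=2$ and $T_1=T_2=1$, where the approximation of
Ref.~\cite{GS02} is worst. The fluctuating part of $\sigma_{12}=q_2^2$ is a pure
$(m,l)=(0,2)$ harmonic with variance $4/45$. The fluctuating parts of the two
total cross sections are mutually orthogonal $(\pm1,1)$ harmonics.
Equations~(\ref{sig12}) and (\ref{harm}) give
\begin{gather}
C[\sigma_{11},\sigma_{22}]=C[\sigma_{12},\sigma_{12}]
=-C[\sigma_{11},\sigma_{12}]=\tfrac4{45}\,c_{02}\,,\\
C[\sigma_{11},\sigma_{11}]=\tfrac43\,{\rm Re}\,c_{11}+\tfrac4{45}\,c_{02}\,.
\end{gather}
The Fourier transform of an autocorrelation function is nonnegative. Therefore
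\begin{equation}
\hat C[\sigma_{11},\sigma_{22}]\ge0\,,\qquad\hat C[\sigma_{11},\sigma_{12}]\le0
\end{equation}
at all times. The rescaled Breit-Wigner values at $t=0$ are $-3/8$ and $+1/8$, so
both have the wrong sign. The first inequality shows that the negative elastic
cross correlation seen at weaker coupling cannot survive at ideal coupling. The
second proves, for the GOE, a property which was noticed in the simulations of
Ref.~\cite{GS02} and left unexplained.

These signs rest on the invariance (\ref{inv}) alone. The size of the correlations
requires the distribution of $W$. For example, Eq.~(\ref{ctail}) gives
\begin{equation}
C[\sigma_{12},\sigma_{12}](\omega)\sim\frac{6}{25}\,\frac1{(\pi\omega)^2}\,,
\qquad\omega\to\infty\,.
\end{equation}
In place of $6/25$, the rescaled Breit-Wigner formula gives $3/8$, and Ericson's
relation $C[\sigma_{12},\sigma_{12}]\approx|C[S_{12},S_{12}^*]|^2$ gives $1/4$. The
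prescription of Ref.~\cite{Die10} rescales
$|\la S_{12}(0)^2S_{12}^*(\omega)^2\ra|=|c_{20}/9+4c_{22}/45|$ to the correct value
at $\omega=0$, and gives $2/9$. The last two are close, but none of the three is
exact.

\section{Summary\label{S}}

We have derived the joint distribution of the GOE S-matrix at two real energies,
for any number of channels and any coupling. It expresses all correlation
functions of partial cross sections as integrals over channel space,
Eq.~(\ref{main}), without a diagonal or Breit-Wigner approximation. For two
channels it takes the form (\ref{R2}) and (\ref{P2}). It reproduces the known
distributions of time delays and of absorption probabilities. We have also shown
that the depth of the correlation hole in total cross sections, taken as an Abel
mean, has the value proposed by Gorin and Seligman.

Unlike that of the VWZ integral, the dimension of our integral grows with $M$, so
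it is most useful for few channels. We have not found an elementary expression
for the correlations of partial cross sections at $t=0$, and we have not treated
partial cross sections in the POE.

\begin{appendix}
\section*{Appendix: The function $R_s$ for two channels}

For $M=2$ the matrix $B$ has five degrees of freedom. Its moments are
\begin{gather*}
\la B\ra=5\,,\quad\la\det B\ra=20\,,\quad\la B\det B\ra=140\,,\quad
\la\det B^2\ra=840\,,\\
\la\tr(XB)\tr(X'B)\ra=25\tr X\tr X'+10\tr XX'\,.
\end{gather*}
Let $t_k$ and $d_k$ be the trace and determinant of $X_k=s(Z+\rmi\mu_k)$. As
$X_1-X_2$ is a multiple of the unit matrix,
$\tr X_1X_2=(t_1+t_2)^2/4-d_1-d_2$. Hence
${\cal E}=\la\det(B-X_1)\det(B-X_2)\ra_B$ is
\[
{\cal E}=840-140(t_1+t_2)+10(d_1+d_2)+25t_1t_2+\tfrac52(t_1+t_2)^2
-5(t_1d_2+t_2d_1)+d_1d_2\,.
\]
In terms of $\Sigma=\tr Z$, $D=\det Z$, $m_1=\rmi(\mu_1+\mu_2)$ and
$m_2=-\mu_1\mu_2$, this reads
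\begin{align*}
{\cal E}={}&840-280s(\Sigma+m_1)+s^2(20D+35\Sigma^2+80m_1\Sigma+20m_1^2+80m_2)\\
&-5s^3\big[2\Sigma D+m_1\Sigma^2+(m_1^2+2m_2)\Sigma+2m_1D+2m_1m_2\big]\\
&+s^4\big[D^2+m_1\Sigma D+(m_1^2-2m_2)D+m_2\Sigma^2+m_1m_2\Sigma+m_2^2\big]\,.
\end{align*}
With $N=\det(1+Z^2)^{-1/2}$ we have
\[
N=\tfrac12(\cos\vartheta-\cos\varphi)\,,\qquad N\Sigma=\sin\varphi\,,\qquad
ND=\tfrac12(\cos\vartheta+\cos\varphi)\,.
\]
Thus $\la N^2\ra_\rho=5/24$ and ${\cal N}=175$. Moreover, $N^2{\cal E}$ is a linear
combination of $1$, $\cos^2\vartheta$, $\rme^{\pm\rmi\varphi}\cos\vartheta$ and
$\rme^{\pm2\rmi\varphi}$.

Put $\mu_{1,2}=x\pm w$, $\gamma=-2\rmi s$, $h=1+x$ and $p=(h^2-w^2)/4$, and define
\begin{align*}
{\cal E}_2&=840+280h\gamma+(20h^2+80p)\gamma^2+10hp\,\gamma^3+p^2\gamma^4\,,\\
{\cal E}_1&=140+40h\gamma+(5p+\tfrac52h^2)\gamma^2+\tfrac12hp\,\gamma^3\,,\\
{\cal E}_0&=\tfrac{15}4\gamma^2-\tfrac3{40}w^2\gamma^4\,.
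\end{align*}
Substitution shows that the coefficients of $\rme^{2\rmi\varphi}$,
$\rme^{\rmi\varphi}\cos\vartheta$ and $\cos^2\vartheta$ in $N^2{\cal E}$ are,
respectively,
\begin{equation}
\tfrac1{16}\,{\cal E}_2\,,\qquad\tfrac14\,(\gamma{\cal E}_1-{\cal E}_2)\,,\qquad
{\cal E}_0+\tfrac65\,\la N^2{\cal E}\ra_\rho\,.
\label{coef}
\end{equation}

Next we integrate over $w$ with the weight (\ref{mu}). This gives
$\la w^{2j}g(x)\ra_\mu/175=\int_{-1}^1\rmd x\,f_j(x)g(x)$, where, with
$\ell=1-|x|$ and $k=2j+7$,
\[
f_j=\frac14\int_{-\ell}^\ell\rmd w\;w^{2j+4}(\ell^2-w^2)\big[(2-\ell)^2-w^2\big]
=\frac{4\,\ell^k\,[(k+2)(1-\ell)+\ell^2]}{(k-2)\,k\,(k+2)}\,.
\]
The exponential in Eq.~(\ref{R}) is $\rme^{\gamma x}$. We may therefore replace
$w^{2j}$ by $f_j$, and each factor $\gamma$ by $-\partial_x$ acting on the whole
coefficient. No boundary terms arise at $x=\pm1$. At $x=0$ the first nonsmooth
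term of each of $f_0$, $f_1$, $f_2$ is $\frac43|x|^3$. A delta function can thus
come only from $\gamma^4$, and in ${\cal E}_2$ it cancels in the combination
$h^4f_0-2h^2f_1+f_2$.

For ${\cal E}_0$ the two terms are
\[
\tfrac{15}4f_0''=18\ell^5-24\ell^6+\tfrac{24}7\ell^7\,,\qquad
\tfrac3{40}f_1''''=\tfrac{72}5\ell^5-24\ell^6+\tfrac{24}7\ell^7+\tfrac65\delta(x)\,.
\]
For ${\cal E}_1$ and ${\cal E}_2$ one differentiates in the same way, with $h=\ell$
for $x<0$ and $h=2-\ell$ for $x>0$. All terms cancel for $x<0$. With the step
function $\Theta$ the results are
\[
{\cal E}_2\to96\,x(1-x)^3\,\Theta(x)\,,\quad
{\cal E}_1\to24\,x(1-x)^4\,\Theta(x)\,,\quad
{\cal E}_0\to\tfrac{18}5\ell^5-\tfrac65\delta(x)\,.
\]
We know from Sec.~\ref{D} that $\la R_s\ra_\rho=1$, so the last term in
Eq.~(\ref{coef}) contributes $6/5$ and cancels the delta function. The three
coefficients in $R_s$ are therefore
\[
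6\int_0^1\!\rmd x\;x(1-x)^3\rme^{-2\rmi sx},\quad
-6\int_0^1\!\rmd x\,(1-x)^4\rme^{-2\rmi sx},\quad
\frac{36}5\int_0^1\!\rmd x\,(1-x)^5\cos2sx\,.
\]
The conjugate terms follow because $R_s$ is real, and the constant follows from
the normalization. With $\cos^2\vartheta=\frac13+\frac23P_2$ this is
Eq.~(\ref{R2}).
\end{appendix}

\end{document}
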